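# Crystallization in Layered Interferometers: The Number of Phase Layers Needed with Random Mixers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear networks on $M$ modes in which $L$ layers of adjustable phase shifters alternate with fixed unitary mixers. Realizing arbitrary unitary matrices requires $L\ge M+1$. On numerical evidence, this number has been conjectured to suffice for typical mixers. We resolve the conjecture for independent Haar-distributed mixers and large $M$. With probability $1-e^{-\Omega(M)}$, $M+1$ layers realize exactly all unitary matrices outside a set of Haar measure $M^{-\Omega(M^2)}$. The exceptional set cannot be removed, as it almost surely contains every permutation matrix. Any prescribed matrix is realizable with high probability using $M+2$ layers, and all unitary matrices are simultaneously realizable using $M+O(\sqrt M)$ layers. The proofs show that, under random phase settings, the distribution of the end-to-end matrix "crystallizes" to the uniform distribution. To this end, we derive bounds on the zero-weight multiplicities of the unitary group.

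## I. Introduction

Programmable unitary transformations are a basic component of optical communication and of photonic computing. The classical constructions [1], [2] are meshes of precisely balanced beam splitters. An alternative is to interleave layers of phase shifters with fixed mixers, such as multiport couplers or stretches of free space [3], [4]. Its appeal is that the mixers apparently need no design at all [5].

A layer contributes $M-1$ parameters besides a global phase, and a unitary matrix has $M^2-1$. At least $M+1$ layers are therefore needed. Numerical studies find that randomly drawn targets become realizable at this depth, for random mixers as well as for several structured families [5]–[7]. These findings have led to the conjecture that $M+1$ layers are universal for typical mixers.

We examine this conjecture for mixers drawn independently from the Haar measure. The same model describes a multi-hop relay network with lossless hops and $M$ phase-only relays per stage.

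### A. Contributions and Relation to Previous Work

Our results are as follows.

- **Almost all targets.** The threshold is exactly $M+1$. With fewer layers the realizable matrices form a null set. With $M+1$ layers they have measure at least $1-M^{-cM^2}$, with high probability over the mixers (Theorem 2).
- **A prescribed target.** The number of layers that suffices for any one prescribed matrix is exactly $M+2$. With $M+1$ layers the identity is almost surely not realizable, so the literal form of the conjecture is false (Theorem 3).
- **All targets at once.** With high probability, $M+O(\sqrt M)$ layers realize every unitary matrix exactly (Theorem 4). This is optimal to first order. We do not determine the lower-order term.

For mixers without a block structure, the results of [8] imply that some finite depth is universal, as noted in [3]. Explicit depths are known for engineered mixers. With Fourier mixers, $6M+1$ layers suffice [9], a number later reduced to $2M+5$ [10]. With mixers assembled from balanced beam splitters, the construction in [11] amounts to $M+O(1)$ layers. These decompositions rely on the exact form of the mixers.

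A full-rank Jacobian shows that the realizable set has interior points, but it does not show that this set is large. In [12], universality under a genericity condition is argued by field-theoretic methods. Theorem 3 shows that, at depth $M+1$, exact universality cannot follow from any condition met by almost all mixers. To our knowledge, no previous proof shows that random mixers realize even half of all unitary matrices at depth $M+1$. Related parameter counts arise for a single wide reflecting layer [13], [14], which is a different architecture.

One step of our proof (Lemma 4) follows Morgenshtern and Bölcskei [15]. They showed that on the order of $M^2$ phase-matching relays turn a two-hop fading network into $M$ nonfading links, and they called this effect *crystallization*. Their analysis views a channel coefficient as a sum with dependent magnitudes and independent phases. Atypical magnitudes are removed by truncation, and the phases then produce concentration.

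We study the *distribution* of the end-to-end matrix under random phase settings. The independent phases annihilate most terms of its Fourier expansion, and a truncation argument controls the surviving low-frequency terms. The smoothed density is then close to one, which forces the realizable set to be large. The high-frequency terms require a separate argument, because at $L=M+1$ the second-moment series is only borderline summable.

Fourier analysis of random products goes back to [16], [17]; see [18] for related estimates on unitary groups. We also use a net argument from [19], covering by random translates in the spirit of [20], and the slicing theorem [21].

### B. Notation

The superscript $H$ denotes conjugate transposition, and $\mathrm i=\sqrt{-1}$. The norm $\|\cdot\|$ is the Euclidean or Frobenius norm, $\|\cdot\|_{\rm op}$ is the operator norm, and $\|\cdot\|_*$ is the trace norm. We write $\mathbb T$ for the group of diagonal unitary $M\times M$ matrices.

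The group $\mathcal G$ is $U(M)$ modulo scalars. It carries the Haar probability measure $\mu$ and the bi-invariant Riemannian metric induced by the Frobenius norm on traceless Hermitian matrices. The open ball of radius $r$ around $\mathbf T$ is $B(\mathbf T,r)$.

The symbols $c,C$ denote positive absolute constants that may change from line to line. Unless stated otherwise, $M$ is larger than a sufficiently large absolute constant.

### C. Organization of the Paper

Section II describes the model. Section III establishes the concentration result from which Section IV derives the required numbers of layers. Section V concludes. Appendices A and B prove the low- and high-frequency estimates, and Appendix C states the published results that we use.

## II. Channel and Signal Model

### A. General Assumptions

The mixers $\mathbf V_1,\dots,\mathbf V_{L-1}$ are independent and Haar distributed on $U(M)$. They are drawn once and are known when the phases are set. The end-to-end matrix is

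$$
\mathbf G=\mathbf D_1\mathbf V_1\mathbf D_2\cdots\mathbf V_{L-1}\mathbf D_L,\qquad \mathbf D_l\in\mathbb T. \tag{1}
$$

The *realizable set* $\mathcal R_L$ consists of all matrices of the form (1). It is compact and invariant under global phases, so we regard it as a subset of $\mathcal G$. The network is *universal* if $\mathcal R_L=\mathcal G$.

### B. Reduction to a Product of Tori

Let $\mathbf W_1$ be a further independent Haar matrix, and set $\mathbf W_{l+1}=\mathbf W_l\mathbf V_l$. The matrices $\mathbf W_1,\dots,\mathbf W_L$ are independent and Haar distributed, and

$$
\mathbf W_1\mathbf G\mathbf W_L^H=\Phi(\mathbf D):=\prod_{l=1}^L\mathbf W_l\mathbf D_l\mathbf W_l^H,
\qquad \mathbf D=(\mathbf D_1,\dots,\mathbf D_L).
$$

Let $\mathcal S_L\subseteq\mathcal G$ be the image of $\Phi$. It has the same measure as $\mathcal R_L$, and it equals $\mathcal G$ if and only if $\mathcal R_L$ does. Moreover, $\mathcal S_L\subseteq\mathcal S_{L+1}$.

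## III. Concentration Analysis

Throughout this section, $M+1\le L\le 2M$. For given $\mathbf W_l$, let $\nu$ be the distribution of $\Phi(\mathbf D)$ when all phases are independent and uniform. We proceed in four steps.

1. Average over the phases to compute the Fourier coefficients of $\nu$.
2. Bound the low-frequency part uniformly over $\mathcal G$.
3. Bound the high-frequency part in mean square.
4. Convert approximate realizations into exact ones.

### A. Fourier Coefficients

The irreducible representations $\pi_\lambda$ of $\mathcal G$ are indexed by integer vectors $\lambda_1\ge\dots\ge\lambda_M$ with zero sum. Let $d_\lambda$ be the dimension of $\pi_\lambda$. The average of $\pi_\lambda$ over $\mathbb T$ is the orthogonal projection $\mathbf P$ onto the zero-weight space. Denote its rank by $m_\lambda$, and set

$$
a_\lambda:=m_\lambda/d_\lambda\in[0,1].
$$

By independence of the phases,

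$$
\hat\nu(\lambda):=\int\pi_\lambda\,d\nu=\mathbf P_1\cdots\mathbf P_L,\qquad
\mathbf P_l=\pi_\lambda(\mathbf W_l)\,\mathbf P\,\pi_\lambda(\mathbf W_l)^H .
$$

Schur's lemma gives $\mathbb E\,\mathbf P_l=a_\lambda\mathbf I$. Taking expectations in $\operatorname{tr}(\mathbf P_1\cdots\mathbf P_L\cdots\mathbf P_1)$ from the inside out yields the first relation in

$$
\mathbb E\|\hat\nu(\lambda)\|^2=d_\lambda a_\lambda^{L},\qquad
\mathbb E\|\hat\nu(\lambda)\|_*\le d_\lambda a_\lambda^{(L+1)/2}. \tag{2}
$$

The second follows by the Cauchy–Schwarz inequality, since $\hat\nu(\lambda)$ has rank at most $m_\lambda$.

We measure the size of $\lambda$ in two ways. With $h=\lceil M/2\rceil$ and $\rho_i=(M+1)/2-i$, define

$$
n(\lambda):=\sum_{i=1}^M|\lambda_i-\lambda_h|,\qquad R(\lambda):=\|\lambda+\rho\|.
$$

Since $\lambda_h$ is a median and $\langle\lambda,\rho\rangle\ge0$,

$$
n(\lambda)\le\sum_i|\lambda_i|\le\sqrt M\,\|\lambda\|\le\sqrt M\,R(\lambda). \tag{3}
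$$

Fix $\gamma=1/500$. Call $\lambda\ne0$ *low* if $n(\lambda)\le M^{2+\gamma}$, and *high* otherwise. By (3), every high $\lambda$ satisfies $R(\lambda)\ge M^{3/2+\gamma}$.

**Lemma 1 (Low frequencies).** We have
$$
\sum_{\lambda\ \mathrm{low}}d_\lambda^2\,a_\lambda^{M/2}\le e^{-cM}.
$$

*Proof:* See Appendix A. ∎

**Lemma 2 (High frequencies).** Every $\lambda$ satisfies

$$
a_\lambda\le\big(CM^{3/2}/R(\lambda)\big)^{M-1}. \tag{4}
$$

Moreover, for every $R_0\ge M^{3/2+\gamma}$,

$$
\sum_{R_0\le R(\lambda)<2R_0}d_\lambda^2\,a_\lambda^{M+1}\le M^{-\gamma M^2/10}. \tag{5}
$$

*Proof:* See Appendix B. ∎

The bound (5) does not decay with $R_0$. This reflects the absence of spare parameters at $L=M+1$. It is small enough, however, to be summed over polynomially many dyadic ranges.

### B. Regular Phase Settings

Let $s:=(L-M-1)(M-1)$ be the number of spare parameters, and put

$$
\tau:=M^{-4M^2/(s+1)},\qquad r:=\frac{\tau^2}{20L}. \tag{6}
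$$

For a setting $\mathbf D$, define

$$
\mathbf Z_l:=\Big(\prod_{j<l}\mathbf W_j\mathbf D_j\mathbf W_j^H\Big)\mathbf W_l .
$$

Perturb $\mathbf D_l$ to $\mathbf D_le^{\mathrm i\mathbf x_l}$, where $\mathbf x_l$ is real, diagonal and traceless. The differential of $\Phi$, translated to the identity, is then

$$
J\mathbf x=\sum_l\mathbf Z_l\mathbf x_l\mathbf Z_l^H .
$$

Its adjoint maps a traceless Hermitian $\mathbf X$ to $(\operatorname{diag}(\mathbf Z_l^H\mathbf X\mathbf Z_l))_{l\le L}$. We call $\mathbf D$ *regular* if the smallest singular value of this adjoint is at least $\tau$.

**Lemma 3.**

1. Any fixed $\mathbf D$ is irregular with probability at most $M^{-M^2}$.
2. If $\mathbf D$ is regular, then $B(\Phi(\mathbf D),2r)\subseteq\mathcal S_L$.

*Proof:* For fixed $\mathbf D$, the matrices $\mathbf Z_l$ are independent and Haar distributed. By Lemma 5 in Appendix C, every traceless Hermitian $\mathbf X$ of norm one satisfies

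$$
\mathbb P\{\|\operatorname{diag}(\mathbf Z_l^H\mathbf X\mathbf Z_l)\|\le2\tau\}\le(CM\tau)^{M-1}.
$$

The unit sphere of such matrices has a $\tau$-net of at most $2M^2(3/\tau)^{M^2-2}$ points, by (F5). If $\mathbf D$ is irregular, some net point satisfies the above event for all $l$. The probability of this is at most

$$
2M^2(3/\tau)^{M^2-2}(CM\tau)^{L(M-1)}\le M^{3M^2}\tau^{s+1}=M^{-M^2}.
$$

This proves statement 1.

For statement 2, note that a perturbation $\mathbf x$ changes each $\mathbf Z_l$ by at most $\sqrt L\|\mathbf x\|$ in operator norm. It therefore changes $J$ by at most $2L\|\mathbf x\|$. Thus, on the ball $\|\mathbf x\|\le\tau/(4L)$, the differential has a smooth right inverse of norm at most $2/\tau$.

Take a unit-speed geodesic starting at $\Phi(\mathbf D)$ and apply this right inverse to its velocity. The resulting differential equation lifts the geodesic to the parameter space, and the lift remains in the ball up to time $\tau^2/(8L)>2r$. ∎

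### C. Concentration Result

**Theorem 1.** There is an absolute constant $c_0>0$ with the following property. For $M+1\le L\le2M$, with probability at least $1-e^{-c_0M}$, there is a set $\mathcal B\subseteq\mathcal G$ such that

$$
\mu(\mathcal B)\le M^{-c_0M^2}\qquad\text{and}\qquad B(\mathbf T,r)\subseteq\mathcal S_L\quad\text{for all }\mathbf T\notin\mathcal B .
$$

*Proof:* Let $\mathcal B$ be the set of all $\mathbf T$ for which no regular $\mathbf D$ has $\Phi(\mathbf D)\in B(\mathbf T,r)$. The inclusion follows from Lemma 3, so it remains to bound $\mu(\mathcal B)$.

Let $b$ be the indicator of $B(\mathbf I,r)$, normalized to have integral one. Since $b$ is a class function, convolution with $b$ multiplies the $\lambda$th Fourier coefficient by a scalar $\kappa_\lambda$ with $|\kappa_\lambda|\le1$. By Parseval's identity and (F5),

$$
\sum_\lambda d_\lambda^2|\kappa_\lambda|^2=\frac1{\mu(B(\mathbf I,r))}\le\big(6\sqrt M/r\big)^{2M^2}. \tag{7}
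$$

The smoothed density $p=\nu*b$ has the $L^2$ expansion

$$
p(\mathbf T)=\sum_\lambda d_\lambda\kappa_\lambda\operatorname{tr}\big(\hat\nu(\lambda)\pi_\lambda(\mathbf T)^H\big)
=1+p_{\rm lo}(\mathbf T)+p_{\rm hi}(\mathbf T),
$$

where $p_{\rm lo}$ and $p_{\rm hi}$ collect the low and the high terms.

By (2) and Lemma 1,

$$
\mathbb E\sup_{\mathbf T}|p_{\rm lo}(\mathbf T)|\le\sum_{\lambda\ \rm low}d_\lambda^2a_\lambda^{(L+1)/2}\le e^{-cM}. \tag{8}
$$

Again by (2),

$$
\mathbb E\|p_{\rm hi}\|_{L^2}^2\le\sum_{\lambda\ \rm high}d_\lambda^2|\kappa_\lambda|^2a_\lambda^{M+1}.
$$

We split this sum at $R(\lambda)=(M/r)^5$. By (4) and (7), the terms above this level contribute at most

$$
\big(CM^{-7/2}r^5\big)^{M^2-1}\big(6\sqrt M/r\big)^{2M^2}\le M^{-M^2}.
$$

By (6), $\log(1/r)=O(M^2\log M)$. The remaining terms therefore lie in at most $M^3$ dyadic ranges, each of which obeys (5). Hence

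$$
\mathbb E\|p_{\rm hi}\|_{L^2}^2\le M^{-\gamma M^2/11}. \tag{9}
$$

Let $p_{\rm irr}\ge0$ be the part of $p$ contributed by irregular settings. Lemma 3 and Fubini's theorem give

$$
\mathbb E\int p_{\rm irr}\,d\mu\le M^{-M^2}. \tag{10}
$$

On $\mathcal B$ we have $p=p_{\rm irr}$. If $\sup|p_{\rm lo}|\le1/4$, then almost every point of $\mathcal B$ satisfies $|p_{\rm hi}|\ge1/4$ or $p_{\rm irr}\ge1/2$. In that case

$$
\mu(\mathcal B)\le16\|p_{\rm hi}\|_{L^2}^2+2\int p_{\rm irr}\,d\mu .
$$

Markov's inequality applied to (8)–(10) completes the proof. ∎

## IV. The Required Number of Layers

### A. Almost All Targets

**Theorem 2.**

1. If $M\ge2$ and $L\le M$, then $\mu(\mathcal R_L)=0$ for every choice of mixers.
2. If $L\ge M+1$, then, with probability at least $1-e^{-c_0M}$,
$$
\mu(\mathcal R_L)\ge1-M^{-c_0M^2}.
$$

*Proof:* The set $\mathcal R_L\subseteq\mathcal G$ is a smooth image of a torus of dimension $L(M-1)$. For $L\le M$, this dimension is less than $M^2-1$, which proves statement 1. Statement 2 follows from Theorem 1 with $L=M+1$ and the inclusions $\mathcal S_L\subseteq\mathcal S_{L+1}$. ∎

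By (F5), an operator-norm ball of radius $\epsilon\le1$ in $U(M)$ has measure at least $(\epsilon/3)^{2M^2}$. On the event in statement 2, *every* unitary matrix therefore lies within operator-norm distance $4M^{-c_0/2}$ of a matrix realized by $M+1$ layers.

### B. A Prescribed Target

**Theorem 3.**

1. If $M\ge2$ and $L\le M+1$, then almost surely $\mathcal R_L$ contains no permutation matrix.
2. If $L\ge M+2$, then every fixed $\mathbf T\in U(M)$ satisfies
$$
\mathbb P\{\mathbf T\in\mathcal R_L\}\ge1-2e^{-c_0M}.
$$

*Proof:* The case $L=1$ is excluded, since there is then no mixer. Let $L\ge2$, and suppose that (1) equals a permutation matrix $\boldsymbol\Pi$. Since $\boldsymbol\Pi$ normalizes $\mathbb T$, the two outer layers merge, and

$$
\mathbf V_1=\boldsymbol\Pi\,\mathbf D'\,\mathbf V_{L-1}^H\mathbf D_{L-1}^H\cdots\mathbf V_2^H\mathbf D_2^H
\qquad\text{for some }\mathbf D'\in\mathbb T .
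$$

The right-hand side has $L-1\le M$ diagonal factors. Given the other mixers, it ranges over a null set by Theorem 2. Since $\mathbf V_1$ is independent of these mixers and there are finitely many $\boldsymbol\Pi$, statement 1 follows.

For statement 2, set $\mathbf D_1=\mathbf I$. It suffices that the remaining $L-1\ge M+1$ layers realize $\mathbf V_1^H\mathbf T$. This matrix is Haar distributed and independent of their mixers, so Theorem 2 applies. ∎

Statement 1 is thus to be read for networks with at least one mixer, that is, for $2\le L\le M+1$.

### C. All Targets

**Theorem 4.** There is an absolute constant $C_0$ such that, for $L\ge M+C_0\sqrt M$, the network is universal with probability at least $1-2e^{-c_0M}$.

*Proof:* Let $k=\lceil8\sqrt{M/c_0}\,\rceil$ and $L_0=M+1+k$. Condition on $\mathbf W_1,\dots,\mathbf W_{L_0}$ belonging to the event of Theorem 1, and let $\mathcal B$ be the corresponding exceptional set.

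Here $s=k(M-1)$, so (6) gives $r\ge M^{-16M/k-2}$. By (F5), there is a set $\mathcal N\subset\mathcal G$ whose $r$-balls cover $\mathcal G$ and which satisfies

$$
|\mathcal N|\le M^{(32M/k+6)M^2}.
$$

Now append $k$ further layers. For $j=1,\dots,k$, draw $\boldsymbol\Lambda_j\in\mathbb T$ independently, distributed as the eigenvalues of a Haar unitary matrix. Then the matrices

$$
\mathbf U_j:=\mathbf W_{L_0+j}\boldsymbol\Lambda_j\mathbf W_{L_0+j}^H
$$

are independent and Haar distributed. Setting the other appended layers to $\mathbf I$ shows that $\mathcal S_{L_0}\mathbf U_j\subseteq\mathcal S_{L_0+k}$ for each $j$.

The probability that some $\mathbf T\in\mathcal N$ has $\mathbf T\mathbf U_j^H\in\mathcal B$ for all $j$ is at most

$$
|\mathcal N|\,\mu(\mathcal B)^k\le M^{(32M/k+6-c_0k)M^2}\le M^{-M^2}.
$$

Outside this event, every $\mathbf T\in\mathcal N$ admits an index $j$ with $B(\mathbf T\mathbf U_j^H,r)\subseteq\mathcal S_{L_0}$. Then $B(\mathbf T,r)\subseteq\mathcal S_{L_0+k}$. These balls cover $\mathcal G$, so $M+1+2k$ layers are universal. ∎

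### D. The "Crystallization" Phenomenon

Read (1) as a relay network in which the outer layers are the terminals and the $L-2$ inner layers are relay stages. Realizing $\mathbf T=\mathbf I$ means that every destination receives its own source without interference.

By Theorem 3, this is almost surely impossible with $M-1$ relay stages and possible with high probability with $M$ stages. The threshold is therefore exactly $M^2$ relays. This is the order found in [15] for two fading hops, and here the interference vanishes identically. In exchange, we assume unitary hops and global channel knowledge, whereas the relays in [15] use only local knowledge.

## V. Conclusion

With random mixers, the parameter count $M+1$ is the exact depth at which almost all unitary matrices become realizable, but it does not give universality. One more layer suffices for any prescribed target, and $O(\sqrt M)$ more layers suffice for all targets at once.

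The smallest depth for simultaneous universality thus lies between $M+2$ and $M+O(\sqrt M)$, and its exact value remains open. Our results are asymptotic, and the constants have not been optimized. The proofs establish existence and do not provide an efficient algorithm for finding the phases. They also use the independence of the mixers, so the case of one mixer repeated in every stage is not covered.

## Appendix A: Truncation and the Proof of Lemma 1

Let $\mathbf g=\mathbf W^H\operatorname{diag}(u_1,\dots,u_M)\mathbf W$, where $\mathbf W$ is Haar distributed and the $u_i$ are independent uniform phases. As in [15, App. A], we separate the dependent magnitudes from the independent phases.

**Lemma 4.** Let $X$ be the sum of $|g_{ij}|^2$ over a fixed set of at least $\lfloor M/2\rfloor$ off-diagonal positions in one row or one column. Then

$$
\mathbb P\{X\le\epsilon\}\le(C\epsilon)^{M/30}\qquad\text{for all }\epsilon>0 .
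$$

*Proof:* We may assume that $\epsilon\le1$ and that the row or column is the first one. The law of $\mathbf g$ is invariant under conjugation by $U(M-1)$. Hence $X=(1-|g_{11}|^2)\beta$, where $\beta$ is a sum of at least $q=\lfloor M/2\rfloor$ coordinates of a uniform point of the simplex with $M-1$ coordinates.

A sum of $q$ such coordinates is distributed as the $q$th smallest of $M-2$ independent uniform variables on $[0,1]$. Therefore

$$
\mathbb P\{\beta\le\sqrt\epsilon\}\le2^M\epsilon^{q/2}.
$$

Next, $g_{11}=\sum_ip_iu_i$. The magnitudes $p_i=|W_{i1}|^2$ are uniform on the simplex and independent of the phases, and

$$
1-|g_{11}|^2=\sum_ip_i|u_i-g_{11}|^2 .
$$

Put $\delta=\epsilon^{1/6}$, and discard the indices with $p_i<\delta/M$. Any $j<M$ of the $p_i$ have joint density at most $M^j$. The probability that at least $M/2$ indices are discarded is thus at most $2^M\delta^{M/2}$.

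Suppose that fewer are discarded and that $1-|g_{11}|^2\le\sqrt\epsilon=\delta^3$. The retained indices then satisfy $\sum|u_i-g_{11}|^2\le M\delta^2$. Consequently, more than $M/4$ of the phases lie within $2\delta$ of $g_{11}$, and hence within $4\delta$ of one another.

This last event involves only the phases. By independence, its probability is at most $4^M\delta^{M/4-1}\le4^M\delta^{M/5}$. Adding the three bounds proves the claim. ∎

*Proof of Lemma 1:* Let $\mathbf v$ be a unit highest-weight vector. Since $\mathbb E\,\pi_\lambda(\mathbf g)=a_\lambda\mathbf I$, we have $a_\lambda=\mathbb E\,\mathbf v^H\pi_\lambda(\mathbf g)\mathbf v$.

The leading $k\times k$ block $\mathbf g_{[k]}$ satisfies

$$
|\det\mathbf g_{[k]}|^2\le\exp\big(\|\mathbf g_{[k]}\|^2-k\big)=\exp\Big(-\sum_{j\le k<i}|g_{ij}|^2\Big).
$$

Together with (F1), this gives

$$
|\mathbf v^H\pi_\lambda(\mathbf g)\mathbf v|
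\le\exp\Big(-\frac12\sum_{j<i}(\lambda_j-\lambda_i)|g_{ij}|^2\Big)
\le\exp\Big(-\frac12\sum_{i=1}^M|\lambda_i-\lambda_h|X_i\Big).
$$

In the last step we kept only the pairs $j\le h<i$, and we set

$$
X_j=\sum_{i>h}|g_{ij}|^2\quad(j\le h),\qquad X_i=\sum_{j\le h}|g_{ij}|^2\quad(i>h).
$$

Writing $n=n(\lambda)$, convexity of the exponential yields $a_\lambda\le\max_i\mathbb E\,e^{-nX_i/2}$.

Let $\eta=M/30$. By Lemma 4, $CX_i$ stochastically dominates a variable $Y$ with $\mathbb P\{Y\le y\}=y^\eta$ on $[0,1]$. The product of $Y$ and an independent Gamma variable of shape $\eta+1$ is a Gamma variable of shape $\eta$. Jensen's inequality therefore gives $\mathbb E\,e^{-tY}\le(1+t/(\eta+1))^{-\eta}$ for $t\ge0$. We conclude that

$$
a_\lambda\le\big(1+c\,n(\lambda)/M\big)^{-M/30}. \tag{11}
$$

The vectors $\lambda-\lambda_h(1,\dots,1)$ index distinct representations of $U(M)$, of dimensions $d_\lambda$. By (F1), their matrix coefficients are linearly independent polynomials of degree $n(\lambda)$ in the $2M^2$ entries of $\mathbf g$ and its conjugate. Hence

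$$
\sum_{n(\lambda)=n}d_\lambda^2\,a_\lambda^{M/2}\le\binom{2M^2+n}{n}\big(1+cn/M\big)^{-M^2/60}.
$$

We bound the right-hand side in three ranges.

- For $1\le n\le M$, it is at most $(3M^2)^ne^{-cnM}$.
- For $M<n\le M^{3/2}$, it is at most $(3M^2)^{M^{3/2}}e^{-cM^2}$.
- For $M^{3/2}<n\le M^{2+\gamma}$, it is at most $(2eM^\gamma)^{2M^2}(c\sqrt M)^{-M^2/60}$. This is at most $M^{-cM^2}$, because $2\gamma<1/120$.

Summing over $n$ proves the lemma. ∎

## Appendix B: Proof of Lemma 2

Write $\ell=\lambda+\rho$ and $R=\|\ell\|$. Let $q=\lceil M/4\rceil$ and $Q=\ell_q-\ell_{M+1-q}$. We show that either $Q$ is large and $a_\lambda$ is much smaller than (4) indicates, or $Q$ is small and $d_\lambda$ is small.

### A. Bounds on $a_\lambda$

Let $0\le t\le\sqrt M$ and $q\le k\le M-q$ be integers. Let $\omega_k=(1,\dots,1,0,\dots,0)$ have $k$ ones, and set $\lambda'=\lambda+t\omega_k$. Define

$$
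\mathcal A=\Big\{\mathbf w\in\{0,\dots,t\}^M:\ \sum_iw_i=tk\Big\}.
$$

Filling $q$ pairs of coordinates with entries $(w,t-w)$, and the remaining coordinates with $0$ or $t$, shows that $|\mathcal A|\ge(t+1)^{M/4}$.

By (F2), every $\mathbf w\in\mathcal A$ is the weight of a Gelfand–Tsetlin pattern with top row $t\omega_k$. Add this pattern entrywise to the zero-weight patterns with top row $\lambda$. This is an injection, so $\mathbf w$ has multiplicity at least $m_\lambda$ in $\pi_{\lambda'}$. A random weight of $\pi_{\lambda'}$ therefore lies in $\mathcal A$ with probability at least $|\mathcal A|m_\lambda/d_{\lambda'}$.

All points of $\mathcal A$ are within distance $M$ of $(tk/M)(1,\dots,1)$. The vector $\mathbf z$ in (F3) has $\mathbb E\|\mathbf z\|^2\le M^2/12$, so $\|\mathbf z\|\le M$ with probability at least $1/2$. By (F3), the diagonal of a Haar conjugate of $\operatorname{diag}(\lambda'+\rho)$ thus lies in a ball of radius $2M$ with probability at least $|\mathcal A|m_\lambda/(2d_{\lambda'})$.

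This ball lies in a hyperplane and has volume at most $(C\sqrt M)^{M-1}$. The traceless part of $\lambda'+\rho$ has norm at least $R$, since $\langle\ell,\omega_k\rangle\ge0$. Lemma 5 now gives

$$
a_\lambda\le\frac{d_{\lambda'}}{d_\lambda}\,(t+1)^{-M/4}\big(CM^{3/2}/R\big)^{M-1}. \tag{12}
$$

Taking $t=0$ proves (4).

For $t>0$, the dimension formula in (F1) gives

$$
\frac{d_{\lambda'}}{d_\lambda}\le e^{tS_k},\qquad S_k:=\sum_{i\le k<j}\frac1{\ell_i-\ell_j}.
$$

Exchanging the order of summation shows that

$$
\sum_{k=1}^{M-1}(\ell_k-\ell_{k+1})S_k=\binom M2 .
$$

The gaps $\ell_k-\ell_{k+1}$ with $q\le k\le M-q$ add up to $Q$. Some $k$ in this range therefore has $S_k\le M^2/(2Q)$. For this $k$, (12) yields

$$
a_\lambda\le t^{-M/4}\big(CM^{3/2}/R\big)^{M-1}\qquad\text{whenever }Q\ge tM. \tag{13}
$$

### B. Bounds on $d_\lambda$

We have $\sum_{i<j}(\ell_i-\ell_j)^2=MR^2$ and $\prod_{i<j}(j-i)\ge(cM)^{M(M-1)/2}$. The inequality of arithmetic and geometric means gives

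$$
d_\lambda^2\le C^{M^2}\big(R/M^{3/2}\big)^{M(M-1)}. \tag{14}
$$

Let $N$ be the number of pairs with $q\le i<j\le M+1-q$, so that $M^2/9\le N\le M^2/7$. Each of these pairs has $\ell_i-\ell_j\le Q$. Applying the same inequality only to the other pairs, of which there are at least $M^2/3$, we obtain

$$
d_\lambda^2\le C^{M^2}\big(R/M^{3/2}\big)^{M(M-1)}\big(Q\sqrt M/R\big)^{2N}. \tag{15}
$$

### C. Summation

Let $R\ge M^{3/2+\gamma}$ and $t=\lceil M^{\gamma/2}\rceil$. If $Q\ge tM$, combine (13) and (14). If $Q<tM$, then $Q\sqrt M/R\le2M^{-\gamma/2}$, and we combine (4) and (15). In both cases,

$$
d_\lambda^2\,a_\lambda^{M+1}\le C^{M^2}M^{-\gamma M^2/9}\big(M^{3/2}/R\big)^{M-1}.
$$

At most $(5R_0)^{M-1}$ zero-sum integer vectors satisfy $R(\lambda)<2R_0$. The sum in (5) is therefore at most

$$
C^{M^2}M^{3M/2}M^{-\gamma M^2/9}\le M^{-\gamma M^2/10}. \qquad ∎
$$

## Appendix C: Some Essentials on the Unitary Group

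In (F1)–(F3), $\lambda$ is any nonincreasing integer vector, $\pi_\lambda$ is the corresponding irreducible representation of $U(M)$, and $\ell=\lambda+\rho$.

**(F1) Highest weights** [22]. The dimension is $d_\lambda=\prod_{i<j}(\ell_i-\ell_j)/(j-i)$. A unit highest-weight vector $\mathbf v$ satisfies

$$
\mathbf v^H\pi_\lambda(\mathbf g)\mathbf v=(\det\mathbf g)^{\lambda_M}\prod_{k<M}(\det\mathbf g_{[k]})^{\lambda_k-\lambda_{k+1}} .
$$

The matrix coefficients of $\pi_\lambda$ are polynomials of degree $\sum_i|\lambda_i|$ in the entries of $\mathbf g$ and their conjugates.

**(F2) Weight multiplicities** [22]. The multiplicity of a weight $\mathbf w$ equals the number of Gelfand–Tsetlin patterns with top row $\lambda$ and weight $\mathbf w$. These are the interlacing triangular integer arrays whose row of length $j$ sums to $w_1+\dots+w_j$. The weights for $\lambda=t\omega_k$ are the vectors in $\{0,\dots,t\}^M$ with sum $tk$.

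**(F3) Kirillov's character formula** [23]. Let $\mathbf w$ be a weight of $\pi_\lambda$, drawn with probability proportional to its multiplicity. Let $\mathbf z=\sum_{i<j}\xi_{ij}(\mathbf e_i-\mathbf e_j)$, where the $\xi_{ij}$ are uniform on $[-1/2,1/2]$ and all variables are independent. Then $\mathbf w+\mathbf z$ has the law of the diagonal of $\mathbf W^H\operatorname{diag}(\ell)\mathbf W$, with $\mathbf W$ Haar distributed. In terms of characteristic functions, this is Weyl's character formula combined with the Harish-Chandra integral.

**(F4) Log-concavity.** Let $\mathbf X$ be Hermitian with distinct eigenvalues. The eigenvalues of the leading principal blocks of $\mathbf W^H\mathbf X\mathbf W$ are jointly uniform on the convex polytope of interlacing real arrays [24]. By the slicing theorem [21], in the equivalent form given in [25], a log-concave probability density on $\mathbb R^n$ with covariance $\boldsymbol\Sigma$ is bounded by $C^n(\det\boldsymbol\Sigma)^{-1/2}$.

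**(F5) Nets.** For $0<\epsilon\le1$, the unit sphere of $\mathbb R^n$ has an $\epsilon$-net of at most $2n(3/\epsilon)^{n-1}$ points [19, Prop. 2.1]. By volume comparison, $U(M)$ has an operator-norm $\epsilon$-net of at most $(3/\epsilon)^{2M^2}$ points. Distances in $\mathcal G$ are at most $(\pi/2)\sqrt M$ times operator-norm distances. Hence, for $r\le1$, the group $\mathcal G$ is covered by at most $(6\sqrt M/r)^{2M^2}$ balls of radius $r$.

**Lemma 5.** Let $\mathbf X\ne\mathbf 0$ be traceless and Hermitian, and let $\mathbf W$ be Haar distributed. The diagonal of $\mathbf W^H\mathbf X\mathbf W$ has a density on the zero-sum hyperplane that is bounded by $(CM/\|\mathbf X\|)^{M-1}$.

*Proof:* The diagonal entries are differences of traces of consecutive leading blocks. By (F4), their law is a linear image of the uniform law on a convex set, and hence log-concave. Repeated eigenvalues are covered by taking weak limits.

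Conjugation acts irreducibly on the traceless Hermitian matrices, so the expected squared norm of the diagonal is $\|\mathbf X\|^2(M-1)/(M^2-1)$. By permutation symmetry, the mean is zero and the covariance on the hyperplane is $\|\mathbf X\|^2/(M^2-1)$ times the identity. The density bound in (F4) gives the claim. ∎
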